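\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\tY}{{\tilde{Y}}}
\newcommand{\tcB}{{\tilde{\cB}}}
\newcommand{\bcA}{{\bar{\cA}}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}

\DeclareMathOperator{\Hom}{Hom}
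\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\newenvironment{renumerate}{\begin{enumerate}[label={\textup{(\roman*)}}]}{\end{enumerate}}
\newenvironment{alenumerate}{\begin{enumerate}[label={\textup{(\alph*)}}]}{\end{enumerate}}

\title[Fano threefolds and elementary modifications]
{Derived categories of Fano threefolds and elementary modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using an elementary modification of a trivial vector bundle of rank~$2$,
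we give a short proof of a theorem of Kuznetsov and Shinder:
the nontrivial component of the derived category of a smooth del Pezzo threefold
of degree~$2 \le d \le 5$, or its categorical resolution for a $1$-nodal
del Pezzo threefold of degree~$d = 1$, is a smooth and proper limit
of the nontrivial components of prime Fano threefolds of genus~$2d+2$.
We use the same degeneration as they do, but not the theory
of categorical absorption of singularities on which their proof rests.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Two series of Fano threefolds}

This paper deals with two series of smooth or nodal Fano threefolds:
\begin{itemize}
\item
\emph{del Pezzo} threefolds~$Y$, for which~$\Pic(Y) = \ZZ H$ and~$-K_Y = 2H$,
of degree~$d = H^3 \in \{1,\dots,5\}$;
\item
\emph{prime} Fano threefolds~$X$, for which~$\Pic(X) = \ZZ K_X$,
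of genus~$2d+2$, which means that~$(-K_X)^3 = 4d+2$.
\end{itemize}

\begin{definition}[{\cite[Definition~1.2]{KS}}]
A {\sf Mukai bundle} on~$X$ is a $(-K_X)$-stable vector bundle~$\cU$ of rank~$2$
with~$\rc_1(\cU) = K_X$, $\rH^\bullet(X,\cU) = 0$, and~$\Ext^\bullet(\cU,\cU) = \kk$.
\end{definition}

The nontrivial components of the derived categories of~$(X,\cU)$ and~$Y$ are the orthogonals
\begin{equation*}
\cA_X \coloneqq \langle \cO_X, \cU^\vee \rangle^\perp \subset \Db(X)
\qquad\text{and}\qquad
\cB_Y \coloneqq \langle \cO_Y, \cO_Y(H) \rangle^\perp \subset \Db(Y).
\end{equation*}
If~$d = 1$ and~$Y$ has one node, let~$\tY$ be the blowup of the node,
$E \cong \PP^1 \times \PP^1$ its exceptional divisor, and~$F$ a ruling of~$E$.
The categorical resolution of~$\cB_Y$ introduced in~\cite[Lemma~3.1]{KS} is
\begin{equation}
\label{eq:tcb}
\tcB_Y \coloneqq \langle \cO_\tY, \cO_\tY(H), \cO_E, \cO_E(F) \rangle^\perp \subset \Db(\tY).
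\end{equation}

\subsection{The theorem of Kuznetsov and Shinder}

Kuznetsov conjectured in~\cite{K09} that~$\cA_X \simeq \cB_Y$ for a family of pairs~$(X,Y)$
dominating both moduli spaces, and established this for~$d \ge 3$.
For~$d = 2$ the conjecture was refuted by Zhang~\cite{Zhang} and by Bayer and Perry~\cite{BP};
the latter also showed that for special~$Y$ the category~$\cB_Y$ is a limit of categories~$\cA_X$.
Kuznetsov and Shinder then proved the following general result~\cite[Theorem~1.4]{KS}.

\begin{theorem}
\label{thm:intro}
Assume that~$Y$ is a del Pezzo threefold of degree~$d$,
smooth if~$2 \le d \le 5$ and $1$-nodal if~$d = 1$.
Then one can find a flat projective family~$f \colon \cX \to B$
of prime Fano threefolds of genus~$2d+2$ over a smooth pointed curve~$(B,o)$,
a vector bundle~$\cU_\cX$ restricting to a Mukai bundle on every geometric fiber,
and a $B$-linear semiorthogonal decomposition
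\begin{equation*}
\Db(\cX) = \langle \Db(o), \bcA_\cX, f^*\Db(B), f^*\Db(B) \otimes \cU_\cX^\vee \rangle,
\end{equation*}
where~$\bcA_\cX$ is smooth and proper over~$B$, and
\begin{alenumerate}
\item
if~$b \ne o$ then~$\cX_b$ is smooth and~$(\bcA_\cX)_b \simeq \cA_{\cX_b}$\textup;
\item
$\cX_o$ is $1$-nodal, and~$(\bcA_\cX)_o$ is equivalent
to~$\cB_Y$ for~$d \ge 2$ and to~$\tcB_Y$ for~$d = 1$.
\end{alenumerate}
\end{theorem}

Our purpose is to give a simpler proof.
It also yields the more precise version~\cite[Theorem~3.6]{KS},
in which all the auxiliary choices are arbitrary; see Theorem~\ref{thm:main}.

\subsection{A sketch of the proof}

As in~\cite{KS}, we blow up a rational curve of degree~$d-1$ on~$Y$, or the node if~$d = 1$.
On the resulting threefold~$\tY$, with exceptional divisor~$E$,
the class~$D = H - E$ moves in a pencil whose base locus is a smooth rational curve~$L$.
Contracting~$L$ we obtain a morphism~$\pi \colon \tY \to X$ to a $1$-nodal Fano threefold,
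and~$\cX$ is a smoothing of~$X$.

The original proof continues with a study of~$\Db(X)$.
This category is presented as a Verdier quotient of~$\Db(\tY)$;
the bundle~$\cO(-D)$ and its spherical twist are shown to descend
to an admissible subcategory generated by a $\PP^{\infty,2}$-object;
and general theorems describe what happens to such a subcategory in a smoothing.
These steps are supplied by two companion papers,
namely by~\cite[Theorems~1.5, 1.8, 5.8, 6.17, Proposition~4.1, Corollary~5.11]{KSabs}
and~\cite[Propositions~5.5, 6.1]{KShfd}.

We use none of these results, and work instead with the morphism
of \emph{smooth} varieties~$j \colon \tY \to \cX$.
The pencil defines an elementary modification
\begin{equation*}
0 \to \cN \to \cO_\cX^{\oplus 2} \to j_*\cO(D) \to 0.
\end{equation*}
Here~$\cN$ is a vector bundle, $j^*\cN$ is an extension of~$\cO(-D)$ by~$\cO(D)$,
and the dual sequence is a resolution of~$\rP = j_*\cO(-D)$.
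As~$\cO(-D)$ and~$\cO(-2D)$ have no cohomology, we obtain at once
\begin{equation*}
\Ext^\bullet(\rP,\rP) = \rH^\bullet(\tY, j^*\cN(-D)) = \rH^\bullet(\tY,\cO) = \kk.
\end{equation*}
The exceptional sheaf~$\rP$ generates the component~$\Db(o)$, and this defines~$\bcA_\cX$.
The fiber~$(\bcA_\cX)_o$ is then cut out by three orthogonality conditions,
which we pull back to~$\tY$ by inspecting cohomology sheaves.
No decomposition of~$\Db(X)$ has to be constructed beforehand.

The geometric part is shorter as well.
For~$d \ge 2$ we identify the scheme~$L$ by computing one Hilbert polynomial,
so that the quintic threefold and the lines in the ramification divisor of a double solid
need no separate treatment.

\subsection{Relation to earlier work}

The threefolds~$\tY$ and~$X$, the sheaf~$\rP$, the vector bundle of Lemma~\ref{lem:v}
with its slope estimate, the mutations of Lemma~\ref{lem:mutations},
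and the argument of Lemma~\ref{lem:family} all come from~\cite{KS};
we include proofs of what we need.
Lemma~\ref{lem:descent} is a special case of results of~\cite{KSabs,KShfd},
and its second part has a precursor in~\cite[Theorem~5.1]{Kaw}.
Our direct proof of it uses Bridgeland's observation~\cite[Lemma~3.1]{Br}
and the well-known description of the sheaves killed by~$\pi_*$, cf.~\cite{BB}.
The triangle~\eqref{eq:divisor} is also the tool by which~\cite{KSabs} passes between~$X$ and~$\cX$.

The new points are the proof of Lemma~\ref{lem:pencil},
which is an instance of classical linkage, and the proof of Proposition~\ref{prop:exceptional},
which makes the absorption theory unnecessary here.
Near the node, our modification is a matrix factorization in the sense of Eisenbud~\cite{Eis},
and rank~$2$ extensions like~$\cN\vert_X$ were used by Kawamata~\cite[Theorem~6.1]{Kaw}
to decompose the derived category of a nodal threefold.
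Absorption has since been applied to other degenerations~\cite{AK}
and extended to other singularities~\cite{KP};
we know of no earlier proof of Theorem~\ref{thm:intro} that avoids it.

\subsubsection*{Structure of the paper}

In~\S\ref{sec:bridge} we construct~$X$, and in~\S\ref{sec:categories} we prove the theorem.
Appendix~\ref{sec:families} contains the general facts about smoothings
and base change that we use; they are needed in~\cite{KS} as well.

\subsubsection*{Conventions}

The base field~$\kk$ is algebraically closed of characteristic~$0$.
Pullbacks, pushforwards, and duals are derived.
We write~$\cO$ and~$K$ for~$\cO_\tY$ and~$K_\tY$.
For admissible subcategories and mutations we refer to~\cite{BK}.

\section{The bridge}
\label{sec:bridge}

In this section we pass from~$Y$ to~$X$ by the construction called the bridge in~\cite{KS}.
We use the following standard facts about the threefolds~$Y$ of Theorem~\ref{thm:intro},
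see~\cite[Chapter~3]{IP} and~\cite[\S2.1]{PS}.
The pair~$(\cO_Y,\cO_Y(H))$ is exceptional and~$h^0(\cO_Y(H)) = d+2$.
If~$d \ge 2$ then~$|H|$ has no base points.
If~$d = 1$ then~$Y$ is a hypersurface
\begin{equation}
\label{eq:sextic}
\{ w^2 = z^3 + a_4(u_0,u_1,u_2)\,z + a_6(u_0,u_1,u_2) \} \subset \PP(1,1,1,2,3);
\end{equation}
having only one node, it is locally factorial by~\cite[Corollary~2.5]{PS}.

\begin{setup}
\label{setup}
Let~$Y$ be as in Theorem~\ref{thm:intro}.
We denote by~$\sigma \colon \tY \to Y$ the blowup
\begin{alenumerate}
\item
of any smooth rational curve~$C \subset Y$ of degree~$d-1$, if~$d \ge 2$, or
\item
of the node~$y_0 \in Y$, if~$d = 1$.
\end{alenumerate}
The exceptional divisor~$E$ is a $\PP^1$-bundle over~$\PP^1$
(over~$C$ in the first case; in the second we fix either projection).
We denote by~$F$ the class of its fiber and set~$D \coloneqq H - E$.
\end{setup}

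In both cases~$\tY$ is smooth, $-E$ is $\sigma$-ample, $E \cdot F = -1$, and
\begin{equation}
\label{eq:basic}
\Pic(\tY) = \ZZ H \oplus \ZZ D,
\qquad
-K = H + D,
\qquad
H^3 = H^2 \cdot D = d.
\end{equation}

\begin{remark}
\label{rem:curve}
A curve~$C$ always exists.
Indeed, a smooth member of~$|H|$ is a del Pezzo surface,
the blowup of~$\PP^2$ at~$9-d$ points with no three on a line and no six on a conic.
A general conic through~$7-d$ of them is smooth and misses the other two,
so its strict transform has degree~$6 - (7-d) = d-1$.
\end{remark}

\begin{lemma}
\label{lem:pencil}
There are two sections of~$\cO(D)$ whose common zero scheme~$L$
is isomorphic to~$\PP^1$ and satisfies~$H \cdot L = 1$ and~$D \cdot L = -1$.
\end{lemma}

\begin{proof}
Let~$d \ge 2$.
Since~$h^0(\cO_C(H)) = d$, two linearly independent sections of~$\cO_Y(H)$ vanish on~$C$.
All members of~$|H|$ are integral, so these sections cut out
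a complete intersection curve~$Z \supset C$ of degree~$d$, with~$\omega_Z \cong \cO_Z$.
The subsheaf~$\cI_C/\cI_Z \subset \cO_Z$ is pure, and its Hilbert polynomial is
\begin{equation*}
dt - ((d-1)t + 1) = t - 1.
\end{equation*}
Hence it is a torsion-free sheaf of rank~$1$ on an integral curve~$\ell$ of degree~$1$.
The system~$|H|$ maps~$\ell$ finitely and birationally onto a line,
so~$\ell \cong \PP^1$ and~$\cI_C/\cI_Z \cong \cO_\ell(-2)$.

Now~$\tY = \Proj\Sym(\cI_C)$, with tautological quotient bundle~$\cO(-E)$.
Our two sections give a map~$\cO_Y(-H)^{\oplus 2} \to \cI_C$, hence two sections of~$\cO(D)$,
and the zero scheme of the latter is the projectivization of the cokernel of this map:
\begin{equation*}
L = \Proj\Sym(\cI_C/\cI_Z) \cong \ell,
\qquad
\cO(-E)\vert_L \cong \cO_\ell(-2).
\end{equation*}

Let~$d = 1$.
As~$H^3 = 1$, the three coordinates~$u_i$ in~\eqref{eq:sextic} cut out a reduced point of~$Y$,
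which is therefore a smooth point.
So we may assume that~$u_0 \ne 0$ and~$u_1 = u_2 = 0$ at~$y_0$.
The curve~$Z = Y \cap \{u_1 = u_2 = 0\} \subset \PP(1,2,3)$
is then a Weierstrass cubic with a node or a cusp at~$y_0$.
Divided by the equation of the exceptional divisor, $u_1$ and~$u_2$
cut out~$\Bl_{y_0}\PP(1,2,3)$ in~$\Bl_{y_0}\PP(1,1,1,2,3)$.
Since~$Y$ and~$Z$ both have multiplicity~$2$ at~$y_0$,
the equation of~$\tY$ restricts on this surface to the equation of the strict transform of~$Z$.
Thus~$L = \Bl_{y_0}(Z) \cong \PP^1$, with~$H \cdot L = 1$ and~$E \cdot L = 2$.
\end{proof}

By the lemma, the twisted Koszul complex of the two sections
\begin{equation}
\label{eq:koszul}
0 \to \cO(-D) \to \cO^{\oplus 2} \to \cO(D) \to \cO_L(-1) \to 0
\end{equation}
is exact, and
\begin{equation}
\label{eq:conormal}
H \cdot D^2 = 1,
\qquad
D^3 = -1,
\qquad
\cI_L^k/\cI_L^{k+1} \cong \Sym^k(\cO_L(1)^{\oplus 2}).
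\end{equation}

\begin{proposition}
\label{prop:x}
There is a birational morphism~$\pi \colon \tY \to X$
onto a $1$-nodal prime Fano threefold of genus~$2d+2$
which contracts~$L$ to the node~$x_0$ and is an isomorphism elsewhere.
Moreover, $\pi_*\cO \cong \cO_X$, the objects~$\pi_*\cO(\pm D)$ are sheaves,
and~$\cO(-D)$ is globally generated over~$X$.
\end{proposition}

\begin{proof}
If~$\Gamma \ne L$ is an integral curve then~$H \cdot \Gamma \ge 0$ and~$D \cdot \Gamma \ge 0$,
and if~$H \cdot \Gamma = 0$ then~$D \cdot \Gamma = -E \cdot \Gamma > 0$.
So~$-K = H + D$ is nef, and~$L$ is the only curve on which it has degree zero.
By~\eqref{eq:basic} and~\eqref{eq:conormal} we have~$(-K)^3 = d + 3d + 3 - 1 = 4d+2$.
By the base point free theorem~\cite[Theorem~3.3]{KM}, a nef and big anticanonical class
is the pullback of an ample line bundle under a birational morphism~$\pi$
onto a normal projective variety~$X$.
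This morphism contracts exactly~$L$.
The normal bundle of~$L$ is~$\cO_L(-1)^{\oplus 2}$, so~$x_0 = \pi(L)$ is a node, and~$K = \pi^*K_X$.
The group~$\Pic(X)$ embeds into the group of classes of degree zero on~$L$, which is~$\ZZ K$.
Hence~$X$ is a prime Fano threefold of genus~$2d+2$.

By~\eqref{eq:conormal} and the theorem on formal functions,
a line bundle of degree at least~$-1$ on~$L$ has no higher direct images.
This applies to~$\cO$, $\cO(\pm D)$, and~$\cO(-2D)$.
Since~$\cI_L(-D)$ is a quotient of~$\cO(-2D)^{\oplus 2}$ and~$\rR^2\pi_* = 0$,
we also have~$\rR^1\pi_*(\cI_L(-D)) = 0$.
Thus the sections of~$\cO(-D)\vert_L \cong \cO_L(1)$ extend over a neighborhood of~$x_0$,
which proves the last claim.
\end{proof}

Next we introduce the bundle that will descend to the dual of a Mukai bundle.
The line bundle~$\cO_E(F)$ is globally generated and~$\rH^\bullet(E,\cO_E(F)) = \kk^2$,
so evaluation gives an exact sequence
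\begin{equation}
\label{eq:v}
0 \to \cV \to \cO(H)^{\oplus 2} \to \cO_E(H+F) \to 0.
\end{equation}
Since~$E$ is a Cartier divisor, $\cV$ is locally free of rank~$2$, and~$\rc_1(\cV) = 2H - E = -K$.

\begin{lemma}
\label{lem:v}
If~$\Hom(\cO(A),\cV) \ne 0$ then~$K^2 \cdot A \le 2d < 2d + 1 = \tfrac12 K^2 \cdot \rc_1(\cV)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:v} the class~$G = H - A$ is effective,
and it is nonzero because~$\Hom(\cO(H),\cV) = 0$.
Write~$G = aE + bD$.
Since~$H$ and~$-K$ are nef and~$|D|$ has no fixed components, the numbers
\begin{equation*}
H^2 \cdot G = bd
\qquad\text{and}\qquad
(-K) \cdot D \cdot G = a(d+1)
\end{equation*}
are nonnegative.
Therefore~$K^2 \cdot G = 2da + (d+1)b \ge d+1$, while~$K^2 \cdot H = 3d+1$.
\end{proof}

\section{Derived categories}
\label{sec:categories}

In this section we work successively on~$\tY$, on~$X$, and on a smoothing of~$X$.
The starting point is the semiorthogonal decomposition
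\begin{equation}
\label{eq:start}
\Db(\tY) = \langle \tcB_Y, \cO, \cO(H), \cO_E(H), \cO_E(H+F) \rangle.
\end{equation}
For~$d \ge 2$ this is Orlov's blowup formula~\cite{Or},
with~$\tcB_Y \coloneqq \sigma^*\cB_Y \simeq \cB_Y$.
For~$d = 1$ it restates the definition~\eqref{eq:tcb}.
(The four sheaves do form an exceptional collection:
$\sigma_*\cO \cong \cO_Y$, the dual of~$\cO_E$ is~$\cO_E(E)[-1]$,
and the sheaves~$\cO_E(E + aF)$, having degree~$-1$ on~$F$, have no cohomology.)

The left mutations of the last two sheaves in~\eqref{eq:start} through~$\cO(H)$
are, up to shift, $\cO(D)$ and~$\cV$.
After these mutations~$\cO(H)$ comes last,
and moving it to the front turns it into~$\cO(H+K) = \cO(-D)$.
So
\begin{equation}
\label{eq:sod-ty}
\Db(\tY) = \langle \cO(-D), \tcB_Y, \cO, \cO(D), \cV \rangle,
\end{equation}
where the four bundles are exceptional.
In particular, semiorthogonality gives
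\begin{equation}
\label{eq:acyclic}
\rH^\bullet(\tY,\cO(-D)) = \rH^\bullet(\tY,\cO(-2D)) = 0.
\end{equation}

\begin{lemma}
\label{lem:mutations}
We have~$\Ext^\bullet(\cV,\cO_L(-1)) = 0$, and the subcategory
\begin{equation*}
\cC \coloneqq {}^\perp\{ \cO(-D), \cO_L(-1) \} \cap \{ \cO, \cV \}^\perp \subset \Db(\tY)
\end{equation*}
is admissible and equivalent to~$\tcB_Y$.
\end{lemma}

\begin{proof}
Let~$T$ be the cone of the map~$\cO^{\oplus 2} \to \cO(D)$ in~\eqref{eq:koszul};
it fits into a triangle
\begin{equation*}
\cO(-D)[1] \to T \to \cO_L(-1).
\end{equation*}
By~\eqref{eq:acyclic} we have~$\rH^\bullet(\tY,T) = 0$,
so~$T$ is the left mutation of~$\cO(D)$ through~$\cO$.
Performing this mutation in~\eqref{eq:sod-ty} and then mutating~$\tcB_Y$ to the right through~$T$,
we obtain
\begin{equation*}
\Db(\tY) = \langle \cO(-D), T, \mathbf{R}_T(\tcB_Y), \cO, \cV \rangle.
\end{equation*}
The first two objects generate the same subcategory as~$\cO(-D)$ and~$\cO_L(-1)$.
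This gives both the vanishing and the equality~$\cC = \mathbf{R}_T(\tcB_Y)$.
\end{proof}

Now we descend to~$X$.
Set
\begin{equation*}
\rP_X \coloneqq \pi_*\cO(-D).
\end{equation*}
By the projection formula~$\pi_*\pi^* \cong \mathrm{id}$ on bounded above complexes,
so~$\pi^*$ is fully faithful.

\begin{lemma}
\label{lem:descent}
Let~$N \in \Db(\tY)$ and~$G \in \Db(X)$.
\begin{renumerate}
\item
\label{it:descends}
If~$\Ext^\bullet(N,\cO_L(-1)) = 0$ then~$\pi^*\pi_*N \cong N$.
\item
\label{it:perfect}
If~$\Ext^\bullet(G,\rP_X) = 0$ then~$\pi^*G$ is bounded and~$G$ is perfect.
\end{renumerate}
\end{lemma}

\begin{proof}
First, a coherent sheaf~$\cF$ with~$\pi_*\cF = 0$ is a sum of copies of~$\cO_L(-1)$.
Indeed, $\cF$ is set-theoretically supported on~$L$ and has no cohomology.
So~$\rH^1(\cF/\cI_L\cF) = 0$, and then by~\eqref{eq:conormal}
the sheaf~$\cI_L^k\cF/\cI_L^{k+1}\cF$ is globally generated for each~$k \ge 1$.
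If~$\cI_L\cF \ne 0$, the last nonzero subsheaf~$\cI_L^k\cF$ therefore has a nonzero section,
which is impossible.
Thus~$\cF$ is a sheaf on~$L \cong \PP^1$ without cohomology, as claimed.

Next, the fibers of~$\pi$ have dimension at most~$1$,
so for any bounded above complex~$M$ with coherent cohomology there are exact sequences
\begin{equation*}
0 \to \rR^1\pi_*\cH^{i-1}(M) \to \cH^i(\pi_*M) \to \rR^0\pi_*\cH^i(M) \to 0.
\end{equation*}
Hence~$\cH^i(M)$ is a sum of copies of~$\cO_L(-1)$
whenever~$\cH^i(\pi_*M) = \cH^{i+1}(\pi_*M) = 0$.

\ref{it:descends}
Let~$M$ be the cone of~$\pi^*\pi_*N \to N$.
Then~$\pi_*M = 0$, and~$\Ext^\bullet(M,\cO_L(-1)) = 0$ by the hypothesis and adjunction.
If~$M$ were nonzero, it would have a nonzero morphism to a shift of its top cohomology sheaf,
which is a sum of copies of~$\cO_L(-1)$.
So~$M = 0$.

\ref{it:perfect}
Since~$\pi_*\pi^*G \cong G$ is bounded,
$\cH^{-q}(\pi^*G) \cong \cO_L(-1)^{\oplus m_q}$ for~$q \gg 0$.
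Consider the spectral sequence
\begin{equation*}
\mathbf{E}_2^{p,q} = \Ext^p(\cH^{-q}(\pi^*G),\cO(-D)) \Longrightarrow \Ext^{p+q}(G,\rP_X) = 0,
\qquad 0 \le p \le 3.
\end{equation*}
By Serre duality~$\Ext^p(\cO_L(-1),\cO(-D)) \cong \rH^{3-p}(L,\cO_L(-2))^\vee$,
which is~$\kk$ for~$p = 2$ and zero otherwise.
So for~$q \gg 0$ the only entry in row~$q$ is~$\mathbf{E}_2^{2,q} = \kk^{m_q}$,
and no differential affects it.
Therefore~$m_q = 0$ for~$q \gg 0$, i.e., $\pi^*G$ is bounded.
The derived fiber of~$G$ at~$x_0$ equals that of~$\pi^*G$ at a point of~$L$,
so it is bounded, and~$G$ is perfect.
\end{proof}

\begin{proposition}
\label{prop:central}
There is a Mukai bundle~$\cU_X$ on~$X$ with~$\pi^*\cU_X^\vee \cong \cV$.
The category
\begin{equation*}
\bcA_X \coloneqq {}^\perp\rP_X \cap \{ \cO_X, \cU_X^\vee \}^\perp \subset \Db(X)
\end{equation*}
consists of perfect complexes, and~$\pi^*$ induces an equivalence~$\bcA_X \simeq \cC$.
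\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:mutations} and~\ref{lem:descent}\ref{it:descends}
we have~$\pi^*\pi_*\cV \cong \cV$.
So all derived fibers of~$\pi_*\cV$ are $2$-dimensional and sit in degree~$0$,
i.e., $\pi_*\cV$ is a vector bundle of rank~$2$.
Let~$\cU_X$ be its dual.
Then~$\rc_1(\cU_X) = K_X$, and~\eqref{eq:sod-ty} gives
\begin{equation*}
\rH^\bullet(X,\cU_X) = \Ext^\bullet(\cV,\cO) = 0,
\qquad
\Ext^\bullet(\cU_X,\cU_X) = \Ext^\bullet(\cV,\cV) = \kk.
\end{equation*}
The reflexive hull of a rank~$1$ subsheaf of~$\cU_X^\vee$,
restricted to~$X \setminus \{x_0\} = \tY \setminus L$,
extends to an invertible subsheaf of~$\cV$, because~$L$ has codimension~$2$.
Slopes can be computed on a complete intersection curve avoiding~$x_0$,
so~$\cU_X^\vee$ and~$\cU_X$ are slope stable by Lemma~\ref{lem:v}.

If~$G \in \bcA_X$ then~$G$ is perfect by Lemma~\ref{lem:descent}\ref{it:perfect},
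and~$\pi^*G \in \cC$ by adjunction.
Conversely, any~$N \in \cC$ is isomorphic to~$\pi^*\pi_*N$
by Lemma~\ref{lem:descent}\ref{it:descends},
and~$\pi_*N \in \bcA_X$, again by adjunction.
\end{proof}

A {\sf smoothing} of~$X$ is a flat projective morphism~$f \colon \cX \to B$
from a smooth variety to a smooth pointed curve~$(B,o)$, whose only singular fiber is~$\cX_o \cong X$.
We write~$\iota \colon X \to \cX$ for the embedding.
The next proposition is the key step.

\begin{proposition}
\label{prop:exceptional}
For any smoothing of~$X$ the sheaf~$\rP \coloneqq \iota_*\rP_X$ is exceptional.
\end{proposition}

\begin{proof}
Set~$j \coloneqq \iota \circ \pi$, so that~$\rP = j_*\cO(-D)$, and set~$\rQ \coloneqq j_*\cO(D)$.
Both are sheaves by Proposition~\ref{prop:x}.
The normal bundle of~$X$ in~$\cX$ is trivial, so~$j^*\omega_\cX \cong \omega_\tY$,
and Grothendieck duality gives
\begin{equation}
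\label{eq:duality}
\rQ^\vee \cong \rP[-1].
\end{equation}
Since~$\cX$ is smooth, it follows that~$\rQ$ has projective dimension~$1$.

The pushforward of~\eqref{eq:koszul} to~$X$
is an exact sequence~$0 \to \rP_X \to \cO_X^{\oplus 2} \to \pi_*\cO(D) \to 0$.
Thus~$\rQ$ is generated by two sections, and we obtain an exact sequence
\begin{equation}
\label{eq:modification}
0 \to \cN \to \cO_\cX^{\oplus 2} \to \rQ \to 0,
\end{equation}
where~$\cN$ is locally free of rank~$2$.
As~$\rQ$ has rank~$1$ on~$X$, we have~$\det(\cN) \cong \cO_\cX(-X)$, so~$\det(j^*\cN)$ is trivial.

The image of~$\cN\vert_X \to \cO_X^{\oplus 2}$ is~$\rP_X$.
Since~$\cO(-D)$ is globally generated over~$X$,
the image of~$j^*\cN \to \cO^{\oplus 2}$ is therefore~$\cO(-D)$.
The kernel is a line bundle, which we find by taking determinants:
\begin{equation}
\label{eq:extension}
0 \to \cO(D) \to j^*\cN \to \cO(-D) \to 0.
\end{equation}

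By~\eqref{eq:duality} the dual of~\eqref{eq:modification}
is an exact sequence~$0 \to \cO_\cX^{\oplus 2} \to \cN^\vee \to \rP \to 0$.
Hence
\begin{equation*}
\Ext^\bullet(\rP,\rP) \cong
\Ext^\bullet(\cN^\vee,\rP) \cong
\rH^\bullet(\tY, j^*\cN(-D)) \cong
\rH^\bullet(\tY,\cO) = \kk.
\end{equation*}
The first isomorphism holds because~$\rH^\bullet(\cX,\rP) = 0$ by~\eqref{eq:acyclic},
the second is adjunction,
and the third follows from~\eqref{eq:extension} twisted by~$\cO(-D)$ and from~\eqref{eq:acyclic}.
\end{proof}

We can now prove the main result.
It implies Theorem~\ref{thm:intro}, because the data of Setup~\ref{setup}
exist by Remark~\ref{rem:curve} and a smoothing exists by Theorem~\ref{thm:namikawa}.

\begin{theorem}
\label{thm:main}
Assume Setup~\textup{\ref{setup}} and let~$f \colon \cX \to B$ be any smoothing of~$X$.
After replacing~$B$ by an \'etale neighborhood of~$o$,
all geometric fibers of~$f$ are prime Fano threefolds of genus~$2d+2$,
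the bundle~$\cU_X$ extends to a fiberwise Mukai bundle~$\cU_\cX$,
and there is a $B$-linear semiorthogonal decomposition with admissible components
\begin{equation}
\label{eq:sod-family}
\Db(\cX) = \langle \iota_*\rP_X, \bcA_\cX, f^*\Db(B), f^*\Db(B) \otimes \cU_\cX^\vee \rangle.
\end{equation}
Its first component is equivalent to~$\Db(o)$.
The category~$\bcA_\cX$ is smooth and proper over~$B$, with
\begin{equation*}
(\bcA_\cX)_o = \bcA_X \simeq \tcB_Y
\qquad\text{and}\qquad
(\bcA_\cX)_b = \cA_{\cX_b} \quad\text{for~$b \ne o$}.
\end{equation*}
\end{theorem}

\begin{proof}
{\bf Step 1: the bundle.}
By Lemma~\ref{lem:family} we may assume that the fibers are prime Fano threefolds of genus~$2d+2$
and that~$\cU_X$ extends to a bundle~$\cU_\cX$;
by the same lemma~$\det(\cU_\cX)$ is the canonical bundle on every fiber.
After shrinking~$B$ we have
\begin{equation}
\label{eq:relative}
f_*\cO_\cX \cong \cO_B,
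\qquad
f_*\cU_\cX = 0,
\qquad
f_*(\cU_\cX^\vee \otimes \cU_\cX) \cong \cO_B,
\end{equation}
because the corresponding statements hold on the central fiber.
On a smooth fiber the Picard group is generated by the canonical class,
so a destabilizing invertible subsheaf of~$\cU_\cX\vert_{\cX_b}$
would be~$\cO_{\cX_b}(-mK_{\cX_b})$ with~$m \ge 0$.
It would have a nonzero section, contrary to~\eqref{eq:relative}.
So~$\cU_\cX$ is a Mukai bundle on every geometric fiber.

{\bf Step 2: the decomposition.}
By~\eqref{eq:relative} the functors~$f^*$ and~$f^*(-) \otimes \cU_\cX^\vee$
are fully faithful with semiorthogonal images.
They have both adjoints because~$f$ is a proper morphism of smooth varieties.
The sheaf~$\rP = \iota_*\rP_X$ is exceptional by Proposition~\ref{prop:exceptional}
and is pushed forward from the projective fiber~$X$,
so it generates an admissible $B$-linear subcategory equivalent to~$\Db(o)$.
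This subcategory is right orthogonal to the two copies of~$\Db(B)$:
their pullbacks to~$\tY$ are generated by~$\cO$ and~$\cV$,
and~$\cO(-D) \in \{\cO,\cV\}^\perp$ by~\eqref{eq:sod-ty}.
This gives~\eqref{eq:sod-family} with the $B$-linear component
\begin{equation*}
\bcA_\cX \coloneqq
{}^\perp\rP \cap \langle f^*\Db(B), f^*\Db(B) \otimes \cU_\cX^\vee \rangle^\perp.
\end{equation*}

By relative Serre duality, the twist by~$\omega_{\cX/B}$ takes the left orthogonal
of a $B$-linear subcategory to its right orthogonal.
So both orthogonals of an admissible $B$-linear subcategory are admissible.
This applies to~$\bcA_\cX$, the right orthogonal
of~$\langle f^*\Db(B), f^*\Db(B) \otimes \cU_\cX^\vee, \rP \otimes \omega_{\cX/B}^{-1} \rangle$.

{\bf Step 3: the fibers.}
Let~$\iota_b \colon \cX_b \to \cX$ be the embedding of a fiber.
By~\eqref{eq:fiber} and adjunction,
an object~$G \in \Db(\cX_b)$ belongs to~$(\bcA_\cX)_b$ if and only if
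\begin{equation*}
G \in \{ \cO_{\cX_b}, \cU_\cX^\vee\vert_{\cX_b} \}^\perp
\qquad\text{and}\qquad
\Ext^\bullet(\iota_{b*}G,\rP) = 0.
\end{equation*}
For~$b \ne o$ the second condition always holds, so~$(\bcA_\cX)_b = \cA_{\cX_b}$.
For~$b = o$ it reads~$\Ext^\bullet(\iota^*\iota_*G,\rP_X) = 0$.
As~$X$ is a Cartier divisor with trivial normal bundle, there is a distinguished triangle
\begin{equation}
\label{eq:divisor}
\iota^*\iota_*G \to G \to G[2].
\end{equation}
So the condition says that the induced maps~$\Ext^{i-2}(G,\rP_X) \to \Ext^i(G,\rP_X)$
are isomorphisms for all~$i$.
These groups vanish for~$i \ll 0$, so this happens exactly when they all vanish.
Thus~$(\bcA_\cX)_o = \bcA_X$, and~$\bcA_X \simeq \cC \simeq \tcB_Y$
by Proposition~\ref{prop:central} and Lemma~\ref{lem:mutations}.

Every fiber of~$\bcA_\cX$ consists of perfect complexes.
It is an admissible subcategory in the derived category of a smooth projective variety,
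or (for~$b = o$) is identified with one by~$\pi^*$, so it is smooth and proper.
By Theorem~\ref{thm:base-change}\ref{it:fiberwise}
the category~$\bcA_\cX$ is smooth and proper over~$B$.
\end{proof}

\begin{remark}
Taking~$G = \rP_X$ in~\eqref{eq:divisor} and using Proposition~\ref{prop:exceptional},
we obtain~$\Ext^\bullet(\rP_X,\rP_X) \cong \kk[\theta]$ with~$\deg(\theta) = 2$.
So the fact that~$\rP_X$ is a $\PP^{\infty,2}$-object,
an input of the original proof, is a consequence of ours.
\end{remark}

\appendix

\section{Families}
\label{sec:families}

In this appendix we state the general results on families used in~\S\ref{sec:categories}.

\subsection{Smoothings}

Namikawa proved that the deformations of a nodal Fano threefold are unobstructed
and induce all deformations of the germs of its nodes.
Choosing the deformation~$\{xy + zw = t\}$ of each node, whose total space is smooth,
one obtains the following.

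\begin{theorem}[{\cite[Propositions~3 and~4]{Na}}]
\label{thm:namikawa}
Every nodal Fano threefold has a smoothing.
\end{theorem}

The next lemma is standard; in its last part we follow the proof of~\cite[Proposition~A.7]{KS}.

\begin{lemma}
\label{lem:family}
Let~$\cX \to B$ be a smoothing of a nodal prime Fano threefold~$X$.
Shrink~$B$ so that it is connected and~$-K_{\cX/B}$ is relatively ample.
\begin{renumerate}
\item
\label{it:extend}
A vector bundle~$\cE$ on a fiber~$\cX_b$ with~$\Ext^2(\cE,\cE) = 0$
extends over an \'etale neighborhood of~$b$.
\item
\label{it:trivial}
If~$B'$ is a smooth connected curve over~$B$, a line bundle on~$\cX \times_B B'$
which is trivial on one fiber over~$B'$ is trivial on all of them.
\item
\label{it:prime}
All geometric fibers of~$\cX \to B$ are prime Fano threefolds of the same genus as~$X$.
\end{renumerate}
\end{lemma}

\begin{proof}
\ref{it:extend}
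The stack of vector bundles on the fibers is algebraic and locally of finite type over~$B$.
It is smooth over~$B$ at~$[\cE]$ because the obstruction space vanishes,
so it has a section through~$[\cE]$ \'etale locally.

\ref{it:trivial}
The fibers are nodal Fano threefolds, so their structure sheaves have no higher cohomology.
Triviality on a fiber is an open condition since~$\rH^1(\cO_{\cX_b}) = 0$,
and a closed condition since the fibers are integral.

\ref{it:prime}
The anticanonical degree is constant, so only the Picard group is in question.
Let~$\cM$ be a line bundle on a closed fiber or on the geometric generic fiber.
By~\ref{it:extend}, or by spreading out, it extends over a dense open subset
of a smooth connected curve~$B'$ finite over~$B$.
The fourfold~$\cX \times_B B'$ has isolated hypersurface singularities.
A local complete intersection which is regular in codimension~$\le 3$
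is locally factorial~\cite[XI, Corollaire~3.14]{SGA2},
so~$\cM$ extends to a line bundle on the whole fourfold.
On a fiber over~$o$ this extension is a power of the canonical bundle,
and by~\ref{it:trivial} the same holds on every fiber.
\end{proof}

\subsection{Base change}

We use two general theorems of Kuznetsov about linear categories.

\begin{theorem}[{\cite[Theorem~5.6]{K11}, \cite[Theorem~2.10]{K22}}]
\label{thm:base-change}
Let~$\cX \to B$ be a flat projective morphism of smooth quasiprojective varieties,
and let~$\Db(\cX) = \langle \cD_1,\dots,\cD_n \rangle$
be a $B$-linear semiorthogonal decomposition with admissible components.
\begin{renumerate}
\item
\label{it:fibers}
For each closed point~$b \in B$ the base change categories~$(\cD_i)_b$
form a semiorthogonal decomposition of~$\Db(\cX_b)$,
and the pushforward along~$\iota_b \colon \cX_b \to \cX$ takes~$(\cD_i)_b$ to~$\cD_i$.
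\item
\label{it:fiberwise}
If for each closed point~$b$ the perfect complexes in~$(\cD_i)_b$
form a smooth and proper category, then~$\cD_i$ is smooth and proper over~$B$.
\end{renumerate}
\end{theorem}

The references also require the projection functors to have finite cohomological amplitude;
this is automatic on a smooth quasiprojective variety, see~\cite[\S2.3]{K08}.
Since~$\iota_{b*}$ kills no nonzero object, part~\ref{it:fibers} implies
\begin{equation}
\label{eq:fiber}
(\cD_i)_b = \{ G \in \Db(\cX_b) \mid \iota_{b*}G \in \cD_i \}.
\end{equation}

\end{document}
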